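\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\title[Restricted families of projections onto planes]{Restricted families of projections onto planes: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78; 28A80}
\keywords{Orthogonal projections, Hausdorff dimension, submodularity}

\begin{document}
\begin{abstract}
An elementary proof is given that if $\gamma:[a,b]\to S^2$ is a $C^2$ curve of nonvanishing geodesic curvature and $A\subseteq\mathbb{R}^3$ is analytic, then the projection of $A$ onto $\gamma(\theta)^\perp$ has Hausdorff dimension $\min\{2,\dim A\}$ for a.e.~$\theta$. This is a theorem of Gan, Guo, Guth, Harris, Maldague and Wang, and it contains the earlier lower bound $\min\left\{2,\dim A,\frac{\dim A}{2}+\frac34\right\}$ of Harris. Both were proved by decoupling. The proof here uses no Fourier analysis and no incidence theorem, and a reflection extends it to projections onto lines.
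\end{abstract}
\maketitle

\section{Introduction}

For a curve $\gamma:[a,b]\to S^2$ in the unit sphere of $\mathbb{R}^3$, write
\[ \rho_\theta(x)=\langle x,\gamma(\theta)\rangle\gamma(\theta),\qquad \pi_\theta(x)=x-\rho_\theta(x), \]
for the orthogonal projections onto the line spanned by $\gamma(\theta)$ and onto the plane $\gamma(\theta)^\perp$. Throughout, $\dim$ is Hausdorff dimension.

\begin{theorem}\label{mainthm}
Suppose that $\gamma:[a,b]\to S^2$ is $C^2$ and that $\det(\gamma,\gamma',\gamma'')$ has no zeros. Then every analytic set $A\subseteq\mathbb{R}^3$ satisfies
\[ \dim\pi_\theta(A)=\min\{2,\dim A\},\qquad\text{a.e.~}\theta\in[a,b]. \]
\end{theorem}

In particular, this gives the main theorem of Harris \cite{harris}, which states that for $C^3$ curves of this kind
\begin{equation}\label{harrisbound}
\dim\pi_\theta(A)\geq\min\left\{2,\dim A,\frac{\dim A}{2}+\frac34\right\},\qquad\text{a.e.~}\theta\in[a,b].
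\end{equation}
Theorem~\ref{mainthm} is due to Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW}; only the proof is new. Apart from basic measure theory, it quotes just Frostman's lemma and the mass distribution principle.

By the theorems of Marstrand \cite{marstrand} and Mattila \cite{mattila}, the projection of a Borel set onto almost every subspace of a given dimension is as large as possible, in the sense of Hausdorff dimension. F\"assler and Orponen \cite[Conjecture~1.6]{FO} conjectured that the one-parameter families $\pi_\theta$ and $\rho_\theta$ already have this property when $\det(\gamma,\gamma',\gamma'')\neq0$. For planes, the case $\dim A\leq1$ was known from \cite{JJLL}, and partial results beyond it were obtained in \cite{FO,oberlin,orponen,OV}. The proof of \eqref{harrisbound} in \cite{harris} rests on a wave packet decomposition and a refined Strichartz inequality, the latter deduced from the Bourgain--Demeter decoupling theorem for the cone \cite{BD}. The proof of Theorem~\ref{mainthm} in \cite{GGGHMW} combines that decoupling theorem with the high-low method. Decoupling is also the basis of the higher dimensional results in \cite{GGW,JO}. For lines, the conjecture was proved by K\"aenm\"aki, Orponen and Venieri \cite{KOV} for non-great circles, and in general by Pramanik, Yang and Zahl \cite{PYZ} and by Gan, Guth and Maldague \cite{GGM}. These proofs use either tangency estimates for curves or decoupling.

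The idea here is to follow a single typical pair $(x,\theta)$, and to record the mass of every box centred at $x$ with axes $\gamma\times\gamma'$, $\gamma'$, $\gamma$. If the box with side lengths $\delta^r,\delta^s,\delta^t$ has mass $\delta^{H(r,s,t)}$, then the hypothesis is a lower bound for $H(t,t,t)$ and the goal is a lower bound for $H(1,1,0)$. In the limit $\delta\to0$, the function $H$ is Lipschitz and submodular. On each side of the plane $2s=r+t$, a small change in $\theta$ mixes only two of the three coordinates, so the problem there is two-dimensional, and the usual transversality argument imposes a condition on $H$. The difficulty is concentrated on the plane itself. The main observation is that if the theorem failed, the two conditions would force $H$ to have a corner along this plane, and that submodularity does not allow such a corner.

Several ingredients are borrowed. Cohen, Pohoata and Zakharov \cite{CPZ} reduced an incidence problem to the study of limiting Lipschitz and submodular functions of three scale parameters, and this is the closest precedent for the framework below. B\'enard and He \cite{BH} combined submodularity for anisotropic boxes with projection theorems. The local use of projection theorems across many scales goes back at least to Hochman and Shmerkin \cite{HS}, and the reduction to a problem about Lipschitz functions to Keleti and Shmerkin \cite{KS}. Lemma~\ref{geometry} is a localised form of the transversality estimate in Kaufman's proof of Marstrand's theorem \cite{kaufman}. No result from these papers is used.

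In Section~\ref{profiles} the required identity for submodular functions is proved. Section~\ref{boxes} shows that the masses of boxes give rise to such functions, and Section~\ref{mainproof} deduces Theorem~\ref{mainthm}. Projections onto lines, and the limits of the method, are discussed in Section~\ref{further}.

\section{An identity for submodular functions}\label{profiles}

For $p,q\in[0,1]^3$, the relation $q\leq p$, the maximum $p\vee q$ and the minimum $p\wedge q$ are taken coordinatewise. Let $|\cdot|_1$ be the $\ell^1$ norm, let $v_1,v_2,v_3$ be the standard basis of $\mathbb{R}^3$, and let
\begin{align*}
\Omega_1&=\{p\in[0,1]^3: p_1-p_2>|p_2-p_3|\},\\
\Omega_2&=\{p\in[0,1]^3: p_2-p_3>|p_1-p_2|\}.
\end{align*}
Thus a point $(r,s,t)$ with $r>t$ lies in $\Omega_1$ if $s<(r+t)/2$, and in $\Omega_2$ if $s>(r+t)/2$.

\begin{definition}\label{profiledefn}
A function $H:[0,1]^3\to\mathbb{R}$ is a \emph{profile} if it has the following properties.
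\begin{enumerate}
\item[(P1)] If $q\leq p$, then $0\leq H(p)-H(q)\leq|p-q|_1$.
\item[(P2)] For all $p$ and $q$, $H(p\vee q)+H(p\wedge q)\leq H(p)+H(q)$.
\item[(P3)] If $i\in\{1,2\}$ and $p\in\Omega_i$, then there is an $\epsilon>0$ such that
\[ H(p-\epsilon v_i)=H(p)-\epsilon\qquad\text{or}\qquad H(p+\epsilon v_{i+1})=H(p). \]
\end{enumerate}
\end{definition}

By (P1), a profile is Lipschitz, and if one of the alternatives in (P3) holds for some $\epsilon$ then it holds for all smaller $\epsilon$. Property (P2) will be used in the following form: an increment of $H$ in one variable is a nonincreasing function of the other two variables.

\begin{proposition}\label{identity}
Every profile $H$ satisfies
\[ H(1,1,0)=\min_{0\leq t\leq1}\left\{H(t,t,t)+2(1-t)\right\}. \]
\end{proposition}

\begin{proof}
For a continuous nondecreasing function $\varphi$ on $[0,1]$, call $z<1$ a point of \emph{right increase} if $\varphi(y)>\varphi(z)$ for all $y>z$, and define points of \emph{left increase} symmetrically. If $\varphi(u)<\varphi(w)$, then $(u,w)$ contains infinitely many points of each kind, namely the last and the first points at which $\varphi$ takes each intermediate value. In particular, $\varphi$ is constant on $[u,w]$ if one of the two kinds is absent from $(u,w)$.

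Let $f(t)=H(1,1,t)$, and let $t_0$ be the largest number with $f(t_0)=f(0)$. Since (P1) gives $f(0)\leq f(t)\leq H(t,t,t)+2(1-t)$ for all $t$, it is enough to show that
\begin{equation}\label{goal}
H(1,1,t_0)=H(t_0,t_0,t_0)+2(1-t_0).
\end{equation}
This is trivial if $t_0=1$, so assume that $t_0<1$. Let $\mathcal{T}$ be the set of points of right increase of $f$. Then $t_0\in\mathcal{T}$, and $\mathcal{T}\cap(t_0,w)$ is infinite for every $w>t_0$.

The first step is to show that
\begin{equation}\label{slopeone}
H(r,s,t)=H(r,1,t)-1+s\qquad\text{if }t\in\mathcal{T},\quad t\leq r\leq1,\quad\frac{r+t}{2}\leq s\leq1.
\end{equation}
By continuity it may be assumed that $r>t$. If $s>(r+t)/2$, then $(r,s,t)\in\Omega_2$, and by (P2),
\[ H(r,s,t+\epsilon)-H(r,s,t)\geq f(t+\epsilon)-f(t)>0 \]
for all small $\epsilon>0$. The first alternative in (P3) must therefore hold at $(r,s,t)$. Hence the nondecreasing function $s\mapsto s-H(r,s,t)$ has no point of left increase in $((r+t)/2,1)$, which gives \eqref{slopeone}.

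By \eqref{slopeone}, $H(t_0,1,t_0)=H(t_0,t_0,t_0)+1-t_0$. So \eqref{goal} will follow if the nondecreasing function
\[ g(r)=r-H(r,1,t_0) \]
is constant on $[t_0,1]$. Suppose that it is not. Then $g(w)<g(1)$ for some $w\in(t_0,1)$. Choose $t_1<t_2$ in $\mathcal{T}\cap(t_0,w)$. Among the infinitely many points of left increase of $g$ in $(w,1)$, choose two, $r_1<r_2$, with
\[ h:=r_2-r_1<\min\{t_1-t_0,\,t_2-t_1\}. \]

The second step is to show that, for $r\in\{r_1,r_2\}$ and $t\in\{t_0,t_1,t_2\}$,
\begin{equation}\label{corner}
H(r,s,t)=H(r,1,t)-1+\max\left\{s,\frac{r+t}{2}\right\}\qquad\text{if }\frac{r+t_0}{2}\leq s\leq1.
\end{equation}
In view of \eqref{slopeone}, it suffices to check that $H(r,\cdot,t)$ is constant between $(r+t_0)/2$ and $(r+t)/2$. If $s$ lies strictly between these numbers, then $(r,s,t)\in\Omega_1$. By (P2), then \eqref{slopeone}, and then the choice of $r$,
\begin{align*}
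H(r,s,t)-H(r-\epsilon,s,t)&\leq H(r,s,t_0)-H(r-\epsilon,s,t_0)\\
&=H(r,1,t_0)-H(r-\epsilon,1,t_0)<\epsilon
\end{align*}
for all small $\epsilon>0$. This time the second alternative in (P3) must hold, so $s$ is not a point of right increase of $H(r,\cdot,t)$. This proves \eqref{corner}.

Finally, let
\[ D(s,t)=H(r_2,s,t)-H(r_1,s,t), \]
which is nonnegative by (P1) and nonincreasing in $t$ by (P2). For $j\in\{0,1\}$, let $s_j=(r_2+t_j)/2$. The choice of $h$ ensures that $s_j<(r_1+t_{j+1})/2$, so by \eqref{corner},
\[ D(1,t_{j+1})+\frac h2=D(s_j,t_{j+1})\leq D(s_j,t_j)=D(1,t_j). \]
Adding these two inequalities gives
\[ D(1,t_2)\leq D(1,t_0)-h=g(r_1)-g(r_2)<0, \]
which is a contradiction.
\end{proof}

\section{Masses of boxes}\label{boxes}

In this section $(e_1,e_2,e_3)$ is a $C^1$ orthonormal frame on $[a,b]$ with
\begin{equation}\label{frenet}
e_1'=\kappa_1e_2,\qquad e_2'=-\kappa_1e_1+\kappa_2e_3,\qquad e_3'=-\kappa_2e_2,
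\end{equation}
where $\kappa_1$ and $\kappa_2$ are continuous and have no zeros. Implicit constants depend only on the frame and on $[a,b]$. Let $\delta=2^{-n}$, where $n$ is a positive integer. For $p\in[0,1]^3$, let
\[ B_p=B_p(x,\theta)=\left\{y\in\mathbb{R}^3:|\langle y-x,e_j(\theta)\rangle|\leq\delta^{p_j}\text{ for }j=1,2,3\right\}, \]
and let $KB_p$ be the dilate of $B_p$ by a factor $K$ about $x$. The dependence on $n$ is suppressed. Lebesgue measure on $[a,b]$ is denoted by $m$.

For $q\in\Omega_i$, let $\tau=q_i-q_{i+1}$ be the larger, and $\sigma$ the smaller, of the numbers $|q_1-q_2|$ and $|q_2-q_3|$. Call $(i,p,\eta,\epsilon)$ \emph{admissible} if $i\in\{1,2\}$ and
\[ p\in[0,1]^3,\qquad\eta>0,\qquad q:=p-\eta v_i\in\Omega_i,\qquad0<\epsilon<\tau-\sigma. \]

\begin{lemma}\label{geometry}
There is a constant $K\geq1$ with the following property. Let $(i,p,\eta,\epsilon)$ be admissible, and let $I\subseteq[a,b]$ be an interval of length at most $\delta^\tau$. Then for all $x\in\mathbb{R}^3$,
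\begin{equation}\label{stable}
B_q(x,\phi)\subseteq KB_q(x,\theta),\qquad\theta,\phi\in I.
\end{equation}
If $n$ is large enough, depending only on the frame, $q$ and $\epsilon$, then for all $x,y\in\mathbb{R}^3$,
\begin{equation}\label{transverse}
m\left\{\theta\in I:y\in B_p(x,\theta)\setminus B_{p+\epsilon v_{i+1}}(x,\theta)\right\}\lesssim\delta^{\tau+\eta-\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The frame satisfies
\[ |\langle e_j(\theta),e_l(\phi)\rangle|\lesssim|\theta-\phi|^{|j-l|}. \]
For $|j-l|\leq1$ this holds because the frame is orthonormal and Lipschitz, and the case $|j-l|=2$ follows by integration, since $e_1'$ and $e_3'$ are bounded multiples of $e_2$. Let $u_j(\theta)=\langle y-x,e_j(\theta)\rangle$. If $y\in B_q(x,\phi)$ for some $\phi\in I$, then expanding $y-x$ in the frame at $\phi$, and using $|q_j-q_l|\leq\tau|j-l|$, gives
\begin{equation}\label{ubound}
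|u_j(\theta)|\lesssim\sum_{l=1}^3\delta^{q_l+\tau|j-l|}\lesssim\delta^{q_j},\qquad\theta\in I.
\end{equation}
This proves \eqref{stable}.

Suppose now that the set in \eqref{transverse} contains a point $\phi$. Then \eqref{ubound} holds, since $B_p\subseteq B_q$, and moreover $|u_{i+1}(\phi)|>\delta^{q_{i+1}+\epsilon}$. By \eqref{frenet} and \eqref{ubound}, the following estimates hold on $I$:
\begin{align*}
&\text{if }i=1, & u_1'&=\kappa_1u_2, & u_2'&=O(\delta^{q_2-\sigma});\\
&\text{if }i=2, & u_2'&=\kappa_2u_3+O(\delta^{q_3+\tau-\sigma}), & u_3'&=O(\delta^{q_3}).
\end{align*}
Since $m(I)\leq\delta^\tau$, in both cases
\[ u_i'(\theta)=\kappa_i(\theta)u_{i+1}(\phi)+O(\delta^{q_{i+1}+\tau-\sigma}),\qquad\theta\in I. \]
As $\epsilon<\tau-\sigma$, the first term dominates for large $n$, and so $|u_i'|\gtrsim\delta^{q_{i+1}+\epsilon}$ throughout $I$. The set of $\theta\in I$ with $|u_i(\theta)|\leq\delta^{q_i+\eta}$ is therefore an interval of length $\lesssim\delta^{\tau+\eta-\epsilon}$, and it contains the set in \eqref{transverse}.
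\end{proof}

Let $\mu$ be a Borel probability measure on $\mathbb{R}^3$, and let $\nu=\mu\times m$. For each $\theta$ and $p$, partition $\mathbb{R}^3$ into the \emph{$p$-cells}
\[ \left\{y:k_j\leq2^{\lceil np_j\rceil}\langle y,e_j(\theta)\rangle<k_j+1\text{ for }j=1,2,3\right\},\qquad k\in\mathbb{Z}^3, \]
and let $Q_p=Q_p(x,\theta)$ be the $p$-cell containing $x$. Then $Q_p\subseteq B_p$. The masses of these sets are Borel functions of $(x,\theta)$, and are positive $\nu$-a.e.

\begin{lemma}\label{averages}
For $p,q\in[0,1]^3$,
\begin{align}
\label{avg1}\int\frac{\mu(KB_q)}{\mu(Q_p)}\,d\nu&\lesssim\delta^{-|p-q|_1}\qquad\text{if }q\leq p,\\
\label{avg2}\int\frac{\mu(Q_p)\,\mu(Q_q)}{\mu(Q_{p\vee q})\,\mu(Q_{p\wedge q})}\,d\nu&\lesssim1.
\end{align}
If $(i,p,\eta,\epsilon)$ is admissible, $q=p-\eta v_i$, and $n$ is large enough, then
\begin{equation}\label{avg3}
\int\frac{\mu(B_p\setminus B_{p+\epsilon v_{i+1}})}{\mu(KB_q)}\,d\nu\lesssim\delta^{\eta-\epsilon}.
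\end{equation}
\end{lemma}

\begin{proof}
For the first two inequalities, fix $\theta$ and integrate in $x$. Given a $p$-cell $Q$, let $Q^*=\bigcup_{x\in Q}KB_q(x,\theta)$. The $x$-integral in \eqref{avg1} is at most $\sum_Q\mu(Q^*)$. A point $y$ lies in $Q^*$ only if $Q$ meets $KB_q(y,\theta)$, and there are $\lesssim\delta^{-|p-q|_1}$ such cells. This proves \eqref{avg1}.

Each $(p\vee q)$-cell is the intersection of a $p$-cell $Q$ with a $q$-cell $Q'$, and both of these lie in the same $(p\wedge q)$-cell $P$. The $x$-integral in \eqref{avg2} is therefore at most
\[ \sum_{P:\,\mu(P)>0}\ \sum_{Q,Q'\subseteq P}\frac{\mu(Q)\mu(Q')}{\mu(P)}=\sum_P\mu(P)=1. \]

For \eqref{avg3}, fix $x\in\supp\mu$ instead, and divide $[a,b]$ into $\lesssim\delta^{-\tau}$ intervals $I$ of length at most $\delta^\tau$. Given $I$, let $U=\bigcap_{\theta\in I}KB_q(x,\theta)$. By \eqref{stable}, $B_p(x,\theta)\subseteq U$ for all $\theta\in I$. Hence, by Fubini's theorem and \eqref{transverse},
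\[ \int_I\frac{\mu(B_p\setminus B_{p+\epsilon v_{i+1}})}{\mu(KB_q)}\,d\theta\leq\frac1{\mu(U)}\int_I\mu\left(U\cap B_p\setminus B_{p+\epsilon v_{i+1}}\right)d\theta\lesssim\delta^{\tau+\eta-\epsilon}. \]
Summing over $I$ and integrating in $x$ gives \eqref{avg3}.
\end{proof}

\begin{proposition}\label{limits}
For $\nu$-a.e.~$(x,\theta)$, the functions
\[ H_n(p)=\frac{\log\mu(B_p(x,\theta))}{\log\delta},\qquad\delta=2^{-n}, \]
have the following property: every subsequence has a further subsequence which converges to a profile at all rational points of $[0,1]^3$.
\end{proposition}

\begin{proof}
If $X_n\geq0$ and $\limsup_n\int X_n\,d\nu<\infty$, then a tail of the series $\sum_nn^{-2}X_n$ is integrable, so $\nu$-a.e.\ one has $X_n\leq n^2$ for all large $n$. Apply this to the countably many instances of Lemma~\ref{averages} with rational parameters. It follows that for $\nu$-a.e.~$(x,\theta)$, for each choice of rational parameters as in that lemma, and for all large $n$,
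\begin{align}
\label{pt1}\mu(KB_q)&\leq n^2\delta^{-|p-q|_1}\mu(Q_p),\\
\label{pt2}\mu(Q_p)\,\mu(Q_q)&\leq n^2\mu(Q_{p\vee q})\,\mu(Q_{p\wedge q}),\\
\label{pt3}\mu(B_p)&\leq\mu(B_{p+\epsilon v_{i+1}})+n^2\delta^{\eta-\epsilon}\mu(KB_{p-\eta v_i}).
\end{align}
Fix such a pair $(x,\theta)$, with $x\in\supp\mu$. By \eqref{pt1} with $q=p$, replacing $B_p$ by $Q_p$ or by $KB_p$ changes $H_n(p)$ by $o(1)$ for each rational $p$. For rational $q\leq p$, the inclusion $B_p\subseteq B_q$ and \eqref{pt1} give
\[ 0\leq H_n(p)-H_n(q)\leq|p-q|_1+o(1). \]
Also $H_n(0)\to0$, since $B_0$ has positive mass and does not depend on $n$. By a diagonal argument, every subsequence has a further subsequence converging at all rational points. The limit $H$ satisfies (P1) at these points, and so it extends to a Lipschitz function on $[0,1]^3$ satisfying (P1). Property (P2) follows from \eqref{pt2} and continuity.

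Similarly, \eqref{pt3} gives
\begin{equation}\label{mininequality}
H(p)\geq\min\left\{H(p+\epsilon v_{i+1}),\ H(p-\eta v_i)+\eta-\epsilon\right\}
\end{equation}
for all rational admissible parameters, and hence by continuity for all admissible parameters. Let $p\in\Omega_i$, and fix $\eta>0$ with $p-\eta v_i\in\Omega_i$. If the second alternative in (P3) fails, then $H(p+\epsilon v_{i+1})>H(p)$ for all small $\epsilon>0$, so \eqref{mininequality} forces $H(p)\geq H(p-\eta v_i)+\eta-\epsilon$. Letting $\epsilon\to0$ and using (P1) gives $H(p-\eta v_i)=H(p)-\eta$, which is the first alternative.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

Two standard facts are needed. The first is Frostman's lemma (see \cite[Appendix~B]{BP}): if $A\subseteq\mathbb{R}^3$ is analytic and $0<\alpha<\dim A$, then there is a Borel probability measure $\mu$, supported on a compact subset of $A$, and a constant $C$ such that
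\begin{equation}\label{frostman}
\mu(B(x,R))\leq CR^\alpha,\qquad x\in\mathbb{R}^3,\quad R>0.
\end{equation}
The second is the mass distribution principle (see \cite[Proposition~2.3]{falconer}): if $\lambda$ is a compactly supported Borel probability measure on a Euclidean space, and
\[ \liminf_{n\to\infty}\frac{\log\lambda(B(z,2^{-n}))}{\log2^{-n}}\geq\beta\qquad\text{for $\lambda$-a.e.~}z, \]
then $\dim\supp\lambda\geq\beta$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The upper bound holds for every $\theta$, because $\pi_\theta$ is a Lipschitz map into a plane. For the lower bound it may be assumed that $\dim A>0$. Since $\gamma'$ has no zeros, $\gamma$ can be reparametrised by arc length, which preserves the hypotheses and the null sets. Let $\kappa=\det(\gamma,\gamma',\gamma'')$. Then $\gamma''=-\gamma+\kappa\,\gamma\times\gamma'$ and $(\gamma\times\gamma')'=-\kappa\gamma'$, so the frame
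\[ (e_1,e_2,e_3)=(\gamma\times\gamma',\,\gamma',\,\gamma) \]
satisfies \eqref{frenet} with $\kappa_1=-\kappa$ and $\kappa_2=-1$.

Let $0<\alpha<\dim A$, and let $\mu$ be as in \eqref{frostman}. After restricting $\mu$ to a small ball and renormalising, its support has diameter at most $1$. Let $(x,\theta)$ satisfy the conclusion of Proposition~\ref{limits}, with $x\in\supp\mu$. Choose a subsequence along which $H_n(1,1,0)$ tends to its lower limit, and along which $H_n$ converges at rational points to a profile $H$. Since $B_{(t,t,t)}(x,\theta)\subseteq B(x,2\delta^t)$, the bound \eqref{frostman} gives $H(t,t,t)\geq\alpha t$ for rational $t$, and hence for all $t\in[0,1]$. By Proposition~\ref{identity},
\[ \liminf_{n\to\infty}H_n(1,1,0)=H(1,1,0)\geq\min_{0\leq t\leq1}\{\alpha t+2(1-t)\}=\min\{2,\alpha\}. \]
The vectors $e_1(\theta)$ and $e_2(\theta)$ span $\gamma(\theta)^\perp$, and $\supp\mu$ has diameter at most $1$, so the pushforward measure $\pi_{\theta\#}\mu$ satisfies
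\[ (\pi_{\theta\#}\mu)(B(\pi_\theta(x),\delta))\leq\mu(B_{(1,1,0)}(x,\theta))=\delta^{H_n(1,1,0)}. \]
By Fubini's theorem, for a.e.~$\theta$ these estimates hold for $\mu$-a.e.~$x$. For such $\theta$, the mass distribution principle applied to $\pi_{\theta\#}\mu$ gives
\[ \dim\pi_\theta(A)\geq\dim\pi_\theta(\supp\mu)\geq\min\{2,\alpha\}. \]
Taking a sequence of values of $\alpha$ increasing to $\dim A$ completes the proof.
\end{proof}

\section{Projections onto lines and related problems}\label{further}

Definition~\ref{profiledefn} has a symmetry which yields the other half of the F\"assler--Orponen conjecture, first proved in \cite{KOV,PYZ,GGM}.

\begin{theorem}
Under the hypotheses of Theorem~\ref{mainthm},
\[ \dim\rho_\theta(A)=\min\{1,\dim A\},\qquad\text{a.e.~}\theta\in[a,b]. \]
\end{theorem}

\begin{proof}
Given a profile $H$, let
\[ \overline p=(1-p_3,1-p_2,1-p_1),\qquad H^*(p)=H(\overline p)+p_1+p_2+p_3. \]
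The reflection $p\mapsto\overline p$ reverses the order on $[0,1]^3$, so $H^*$ satisfies (P1) and (P2). It also exchanges $\Omega_1$ with $\Omega_2$, and the two alternatives in (P3) for $H^*$ at $p$ are the two alternatives for $H$ at $\overline p$, in the opposite order. Hence $H^*$ is a profile, and Proposition~\ref{identity} applied to $H^*$ reads
\[ H(1,0,0)=\min_{0\leq t\leq1}\{H(t,t,t)+1-t\}. \]
If $H(t,t,t)\geq\alpha t$ for all $t$, then this is at least $\min\{1,\alpha\}$. The proof of Theorem~\ref{mainthm} now applies with $(1,0,0)$ in place of $(1,1,0)$, and with the frame $(\gamma,\gamma',\gamma\times\gamma')$, which satisfies \eqref{frenet} with $\kappa_1=1$ and $\kappa_2=\kappa$.
\end{proof}

In the proof of Theorem~\ref{mainthm}, the condition $\det(\gamma,\gamma',\gamma'')\neq0$ is what gives (P3) on $\Omega_1$. If $\gamma$ is a great circle and $\mu$ is normalised area on a disc in the plane of $\gamma$, then $H(r,s,t)=s+t$. This function satisfies all the other requirements of Definition~\ref{profiledefn}, but not the conclusion of Proposition~\ref{identity}.

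The argument discards factors of size $\delta^{o(1)}$, so it does not recover the theorem from \cite{GGGHMW} that $\pi_\theta(A)$ has positive area for a.e.~$\theta$ when $\dim A>2$. Nor does it, as written, give the bounds in that paper for the dimension of the exceptional set of $\theta$. It is natural to ask whether those bounds follow from a version of (P3) for Frostman measures on $[a,b]$, and whether profiles in more variables give a proof of the higher dimensional theorem in \cite{GGW}.

\begin{thebibliography}{99}

\bibitem{BH} T.~B\'enard and W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BP} C.~J.~Bishop and Y.~Peres, \emph{Fractals in probability and analysis}, Cambridge University Press, 2017.

\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

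\bibitem{CPZ} A.~Cohen, C.~Pohoata, and D.~Zakharov, \emph{Lower bounds for incidences}, Invent. Math. (2025); arXiv:2409.07658.

\bibitem{falconer} K.~J.~Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{FO} K.~F\"assler and T.~Orponen, \emph{On restricted families of projections in $\mathbb{R}^3$}, Proc. Lond. Math. Soc. (3) \textbf{109} (2014), 353--381.

\bibitem{GGGHMW} S.~Gan, S.~Guo, L.~Guth, T.~L.~J.~Harris, D.~Maldague, and H.~Wang, \emph{On restricted projections to planes in $\mathbb{R}^3$}, Amer. J. Math. \textbf{148} (2026), 915--960.

\bibitem{GGW} S.~Gan, S.~Guo, and H.~Wang, \emph{A restricted projection problem for fractal sets in $\mathbb{R}^n$}, Camb. J. Math. \textbf{12} (2024), 535--561.

\bibitem{GGM} S.~Gan, L.~Guth, and D.~Maldague, \emph{An exceptional set estimate for restricted projections to lines in $\mathbb{R}^3$}, J. Geom. Anal. \textbf{34} (2024), Paper No.~15.

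\bibitem{harris} T.~L.~J.~Harris, \emph{Restricted families of projections onto planes: The general case of nonvanishing geodesic curvature}, Rev. Mat. Iberoam. \textbf{39} (2023), 1863--1894.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{JJLL} E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, F.~Ledrappier, and M.~Leikas, \emph{One-dimensional families of projections}, Nonlinearity \textbf{21} (2008), 453--463.

\bibitem{JO} S.~Jeon and C.~Oh, \emph{Positive measure for restricted projections along smooth non-degenerate curves}, arXiv:2608.21822.

\bibitem{KOV} A.~K\"aenm\"aki, T.~Orponen, and L.~Venieri, \emph{A Marstrand-type restricted projection theorem in $\mathbb{R}^3$}, arXiv:1708.04859.

\bibitem{kaufman} R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

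\bibitem{KS} T.~Keleti and P.~Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{marstrand} J.~M.~Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{mattila} P.~Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{oberlin} D.~Oberlin and R.~Oberlin, \emph{Application of a Fourier restriction theorem to certain families of projections in $\mathbb{R}^3$}, J. Geom. Anal. \textbf{25} (2015), 1476--1491.

\bibitem{orponen} T.~Orponen, \emph{Hausdorff dimension estimates for restricted families of projections in $\mathbb{R}^3$}, Adv. Math. \textbf{275} (2015), 147--183.

\bibitem{OV} T.~Orponen and L.~Venieri, \emph{Improved bounds for restricted families of projections to planes in $\mathbb{R}^3$}, Int. Math. Res. Not. IMRN (2020), 5797--5813.

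\bibitem{PYZ} M.~Pramanik, T.~Yang, and J.~Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\mathbb{R}^3$}, arXiv:2207.02259.

\end{thebibliography}

\end{document}
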